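\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\vdiv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tol}{\mathrm{tol}}

\begin{document}
\title[Streamline Registration]{Streamline Registration: Exponentially Convergent Reduced Basis Methods for Planar Transport Dominated Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

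\begin{abstract}
In convection dominated problems layers move with the parameter, and linear reduced models may converge only algebraically. We prove that in the plane a change of variables adapted to the streamlines removes this barrier. We treat convection-diffusion equations on curvilinear polygons with viscosity $\e$, $q$ parameters, analytic coefficients and piecewise analytic sources. The parameter domain is covered by $O(\log^{2q}(2/\e))$ charts, on each of which the transformed solutions have Kolmogorov widths at most $C\exp(-cn^{1/q})$, with $C,c$ independent of $\e$. The flow may have closed streamlines, nondegenerate stagnation points and boundary tangencies of any order, and the pattern of layers may change with the parameter. A certified greedy algorithm attains this rate. For $L_2$-accuracy $\tol$, the whole reduced model has size polylogarithmic in $1/\tol$, uniformly down to pure transport.
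\end{abstract}
\maketitle

\section{Introduction}

For elliptic problems with $q$ parameters, the \emph{reduced basis method} (RBM) rests on two facts. Greedy algorithms find spaces that converge at the rate of the best linear spaces \cite{BCDDPW,DePW}, and this rate is at least $\exp(-cn^{1/q})$, see \cite{CD}. Dahmen, Plesken and Welper \cite{DaPW} carried the first fact over to \emph{transport dominated} problems, using well-conditioned variational formulations and a double greedy scheme. Their experiments also indicated that the second fact fails, because no small linear space can follow a moving layer. This obstruction is now called the \emph{Kolmogorov barrier} \cite{OR,GU,HPU}.

The purpose of this paper is to recover the second fact. For a broad class of planar problems we construct a nonlinear RBM that converges at the elliptic rate, with constants independent of the P\'eclet number.

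\subsection{General Framework}
Let $\Omega\subset\R^2$ be a bounded domain and $\cP\subset\R^q$ a compact box. For $0<\e\le1$ and $\mu\in\cP$ let $u_\e(\mu)\in H^1_0(\Omega)$ solve
\begin{equation}\label{pde}
-\e\vdiv(A_\mu\nabla u)+b_\mu\cdot\nabla u+c_\mu u=f_\mu .
\end{equation}
We write $\|\cdot\|$ for the $L_2$-norm and set
\[
\|v\|_\e^2:=\e\|\nabla v\|^2+\|v\|^2,\qquad L:=1+\log(1/\e).
\]
Linear methods cannot do better than the \emph{Kolmogorov widths}
\[
d_n(\cM)_X:=\inf_{\dim V\le n}\ \sup_{u\in\cM}\dist(u,V)_X
\]
of the set $\cM_\e:=\{u_\e(\mu):\mu\in\cP\}$. \emph{Registration} composes the solutions with parameter dependent deformations of $\Omega$ before approximating them linearly.

\begin{definition}
Let $I:=[-1,1]^q$. A \emph{chart} is a family $(\mu(s),T_s)_{s\in I}$, where $\mu:I\to\cP$ is analytic and $T_s$ is a homeomorphism of $\bar\Omega$ such that $T_s-\id$ has Lipschitz constant at most $1/2$. Its \emph{registered solution set} is
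\[
\hat\cM_\e:=\{U(s):s\in I\},\qquad U(s):=u_\e(\mu(s))\circ T_s .
\]
An \emph{atlas} is a finite set of charts whose sets $\mu(I)$ cover $\cP$.
\end{definition}

Our reduced solutions are combinations of transported snapshots,
\begin{equation}\label{ansatz}
u_\e(\mu(s))\approx\sum_{j=0}^n a_j(s)\,u_\e(\mu(s_j))\circ T_{s_j}\circ T_s^{-1}.
\end{equation}
The $s_j$ will be selected greedily, and we shall use the following known result.

\begin{theorem}[{\cite[Corollary 3.3]{DePW}}]\label{thm:greedy}
Let $\cM$ be a compact subset of the unit ball of a Hilbert space $X$. Let $X_n$ be the span of $v_1,\dots,v_n\in\cM$ and $\sigma_n:=\max_{v\in\cM}\dist(v,X_n)_X$. If $\dist(v_{n+1},X_n)_X\ge\gamma\sigma_n$ for all $n\ge0$, then $\sigma_{2k}\le\gamma^{-1}\sqrt{2d_k(\cM)_X}$ for all $k\ge1$.
\end{theorem}

\subsection{Objectives and Layout}
Approximations like \eqref{ansatz} are widely used, see \cite{W1,CMS,Ta,RPM} and the survey \cite{HPU}. To our knowledge, their rates have been proved only for special examples, mostly in one dimension or with constant coefficients (e.g.\ \cite{RPM,LXP}), or under the assumption that the transformed snapshots depend smoothly on the parameter.

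The closest earlier work is that of Welper \cite{W2}. He combines transformed snapshots with geometric refinement towards a parameter where the pattern of singularities changes. For one parameter he obtains root-exponential convergence, \emph{assuming} that aligning transforms exist and that the transformed snapshots obey analytic derivative bounds. We take the idea of geometric refinement from there and from \cite{EPR}. Here the transforms are constructed and the bounds are proved, uniformly in $\e$ and for any number of parameters.

Under Assumption \ref{ass} below we show the following.
\begin{itemize}
\item[(i)] There is an atlas of $O(L^{2q})$ charts, on each of which
\[
d_n(\hat\cM_\e)_{\|\cdot\|_\e}\le C\exp(-cn^{1/q}),
\]
with $C,c>0$ independent of $\e$ (Theorem \ref{thm:main}).
\item[(ii)] On each chart a greedy scheme reaches the certified accuracy $\tol$ with $O(|\log\tol|^q)$ snapshots. A reduced solve takes $O(|\log\tol|^{4q})$ operations, independently of $\e$ (Theorem \ref{thm:main}).
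\item[(iii)] In $L_2$, a total of $O(|\log\tol|^{3q})$ snapshots suffices for any $\e\in[0,1]$. For the model problem of \cite{DaPW} and small $\e$, every linear space needs dimension at least of order $\tol^{-2/3}$ (Corollary \ref{cor:L2} and Proposition \ref{prop:lower}).
\end{itemize}

Section \ref{sec:preview} specifies the problem class and explains the strategy. Section \ref{sec:stab} proves a stability estimate with half a derivative along the streamlines, valid on arbitrary domains in any dimension. Section \ref{sec:reg} constructs the atlas. Section \ref{sec:greedy} combines the two to prove (i) and (ii), and Section \ref{sec:appl} proves (iii).

Constants hidden in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the data in Assumption \ref{ass}, unless stated otherwise. We write $\D:=\{s\in\C^q:|s_i|<2,\ i=1,\dots,q\}$.

\section{Conceptual Preview}\label{sec:preview}

\subsection{Feasibility}
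We use the usual division into an offline and an online phase. Snapshots and inner products in function spaces are computed offline and are treated as exact, and so is the maximization of the surrogate over the parameter. The online cost is the number of operations needed to obtain the coefficients in \eqref{ansatz} and an error bound from the chart coordinate $s$. It does not include finding a chart and a coordinate for a given $\mu$, or evaluating \eqref{ansatz} at points of $\Omega$. Neither task involves solving \eqref{pde}.

\subsection{The Problem Class}
Let $\nabla^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(a)] $\Omega$ is a bounded Lipschitz domain. The set $\Gamma\subset\bar\Omega$ is a finite union of arcs $\gamma_e([0,1])$, some of which make up $\partial\Omega$. Each $\gamma_e$ is injective and analytic near $[0,1]$, with $\gamma_e'\ne0$. Two arcs meet at most in common endpoints, which they leave in different directions. The components of $\Omega\setminus\Gamma$ are denoted by $\Omega_k$.
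\item[(b)] $b_\mu=\lambda_\mu\nabla^\perp\psi_\mu$. The functions $A,c,\lambda,\psi$ are real analytic near $\bar\Omega\times\cP$, the matrix $A$ is symmetric positive definite, and $\lambda>0$. On $\Omega_k$, the source $f$ agrees with a function analytic near $\bar\Omega_k\times\cP$.
\item[(c)] All critical points of $\psi_\mu$ in $\bar\Omega$ are nondegenerate.
\item[(d)] $\min\{c_\mu,\ c_\mu-\frac12\vdiv b_\mu\}\ge c_0>0$.
\end{itemize}
\end{assumption}

On a simply connected domain, the conditions on $b_\mu$ in (b) and (c) admit every analytic incompressible flow with nondegenerate stagnation points. They also admit analytic fields on $\R^2$ with $b_1>0$ and $b_2/b_1$ bounded: let $\psi(x)$ be the height at which the streamline through $x$ meets the line $x_1=0$.

There is no transversality or structural stability assumption. As $\mu$ varies, tangencies may appear, edges may become characteristic, layers may merge, and stagnation points may cross $\Gamma$.

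We record two consequences. By (d), the bilinear form of \eqref{pde} is uniformly coercive for $\|\cdot\|_\e$. By (a),
\begin{equation}\label{nocusp}
|\gamma_e(t)-\gamma_{e'}(t')|\gtrsim\min\{t,1-t\}+\min\{t',1-t'\},\qquad e\ne e'.
\end{equation}

\subsection{The Two Obstructions}
Exponential decay of widths follows from holomorphic dependence on the parameter. However, changing $b$ by $\delta$ may change the operator by $\delta/\sqrt\e$ relative to the energy norm. A direct perturbation argument therefore needs about $\e^{-q/2}$ parameter cells.

As in the theory of shape holomorphy \cite{CSZ}, we first pull the equation back by a map $T$. If $T$ takes streamlines to streamlines, that is, $\psi_\mu\circ T=Y\circ\psi_{\mu_0}$, then the convection term is only multiplied by a scalar factor, which contains $Y'(\psi_{\mu_0})$. Two difficulties remain.

First, $T$ must also preserve $\Gamma$. Hence $Y$ must match the streamlines through corners, tangency points and stagnation points. These can be arbitrarily close to each other, so we only have an $L_\infty$-bound for $Y'$. We need a norm in which a small, rough, complex multiple of the convection term is a small perturbation.

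Second, these streamlines collide for some parameters. We have to find $T$ close to the identity in the Lipschitz norm, with few charts, however degenerate the collisions are.

\section{A Robust Error-Residual Mapping on Arbitrary Domains}\label{sec:stab}

\subsection{Half a Streamline Derivative}
In this section $\Omega\subset\R^d$ is any open set, and functions in $H^1_0(\Omega)$ are extended by zero. Let $\beta$ be a smooth, compactly supported, divergence free field on $\R^d$ and $Z:=\beta\cdot\nabla$. Composition with the flow of $\beta$ defines a unitary group $S_t$ on $L_2(\R^d)$ with generator $Z$. It is uniformly bounded on $H^1(\R^d)$ for $|t|\le1$. Set
\[
[v]^2:=\int_0^1\|S_hv-v\|^2\frac{dh}{h^2},\qquad
\|v\|_{1/2}^2:=\|v\|^2+[v]^2,\qquad
\|v\|_W^2:=\|v\|_\e^2+[v]^2,
\]
and let $W$ be $H^1_0(\Omega)$ with the Hilbert norm $\|\cdot\|_W$.

Since $\int_0^1|e^{ih\xi}-1|^2h^{-2}dh\gtrsim|\xi|$ for $|\xi|\ge1$, the spectral theorem gives
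\[
\Big|\int(Zu)v\Big|\lesssim\|u\|_{1/2}\|v\|_{1/2},\qquad u\in H^1(\R^d).
\]
Multiplication by a function $g\in W^{1,\infty}(\R^d)$ is bounded for $\|\cdot\|_{1/2}$. So is multiplication by a bounded function $y$ that is invariant under the flow, since it commutes with $S_h$. Therefore
\begin{equation}\label{mult}
\Big|\int g\,y\,(Zu)\,v\Big|\lesssim\|g\|_{W^{1,\infty}}\|y\|_{L_\infty}\|u\|_W\|v\|_W,\qquad u,v\in W.
\end{equation}
No smoothness of $y$ is required.

\begin{theorem}\label{thm:stab}
Let $A,c$ be bounded, let $\lambda,1/\lambda\in W^{1,\infty}(\R^d)$, and suppose that the real form
\[
\langle Bu,v\rangle:=\int_\Omega\e A\nabla u\cdot\nabla v+\lambda(Zu)v+cuv
\]
satisfies $\langle Bu,u\rangle\gtrsim\|u\|_\e^2$. Then
\begin{equation}\label{stab}
\|Bu\|_{W'}\lesssim\|u\|_W\lesssim L\,\|Bu\|_{W'},\qquad u\in W.
\end{equation}
If $Bu=f\in L_2(\Omega)$, then $\|u\|_W\lesssim\sqrt L\,\|f\|$. The constants depend only on the assumed bounds and on $\|\beta\|_{W^{1,\infty}}$.
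\end{theorem}

Estimates of this kind, with logarithmic losses, are due to Sangalli \cite{Sa} on an interval and to Christiansen, Halvorsen and S\o rensen \cite{CHS} on cylinders aligned with the flow. The classical way to gain half a derivative is to test with a Hilbert transform along the flow \cite{Ka}. On a general domain such a test function violates the boundary condition. We restore the boundary condition by a nonlinear truncation.

\subsection{Truncated Test Functions}

\begin{lemma}\label{lem:test}
For real $u\in H^1_0(\Omega)$ and $0<h\le1$ there is $v_h\in H^1_0(\Omega)$ with
\[
\|v_h\|_\e\lesssim\|u\|_\e,\qquad [v_h]\lesssim[u],\qquad \int(Zu)v_h\ge\frac1{2h}\|S_hu-u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E:=h^{-1}\|S_hu-u\|^2$ and $g:=h^{-1}\int_0^hS_{-t}(S_hu-u)\,dt$. Then $\|g\|_\e\lesssim\|u\|_\e$, $[g]\le2[u]$ and $\|g\|\le\|S_hu-u\|$. Moreover $Zg=h^{-1}(1-S_{-h})(S_hu-u)$, so that
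\begin{equation}\label{gest}
\int(Zu)g=-\int u\,Zg=\mathcal E,\qquad\|g\|\,\|Zg\|\le2\mathcal E .
\end{equation}
Define
\[
F(y,z):=\max\{-4|y|,\min\{z,4|y|\}\},\qquad v_h:=F(u,g).
\]
The function $F$ is Lipschitz and $F(0,z)=0$. This gives the two norm bounds. It also gives $v_h\in H^1_0(\Omega)$: if $u_j\in C_c^\infty(\Omega)$ tend to $u$ in $H^1$, then the $F(u_j,g)$ have compact support in $\Omega$, are bounded in $H^1$, and tend to $v_h$ in $L_2$.

To estimate the effect of the truncation, let
\[
\Psi(y,z):=\int_0^y(z-F(r,z))\,dr=\sgn(z)\int_0^y(|z|-4|r|)_+\,dr .
\]
This is a $C^1$ function with $\partial_z\Psi=\sgn(y)\min\{|y|,|z|/4\}$, and $\Psi(u,g)\in W^{1,1}(\R^d)$. Since $\vdiv\beta=0$, we have $\int Z\Psi(u,g)=0$. With \eqref{gest} this yields
\[
\Big|\int(Zu)(g-v_h)\Big|=\Big|\int\partial_z\Psi(u,g)\,Zg\Big|\le\tfrac14\|g\|\,\|Zg\|\le\tfrac12\mathcal E .
\]
Hence $\int(Zu)v_h\ge\mathcal E/2$.
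\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The left inequality in \eqref{stab} follows from \eqref{mult}. Testing with $v_h/\lambda$ gives
\[
\tfrac1{2h}\|S_hu-u\|^2\le\langle Bu,v_h/\lambda\rangle+C\|u\|_\e^2 .
\]
We use this for $\e<h\le1$, and $\|S_hu-u\|\lesssim h\|\nabla u\|$ for $h\le\e$. Integration in $h$ shows that
\[
\|u\|_W^2\lesssim L\Big(\|u\|_\e^2+\sup_h|\langle Bu,v_h/\lambda\rangle|\Big).
\]
By coercivity and Lemma \ref{lem:test}, both terms in the bracket are $\lesssim\|Bu\|_{W'}\|u\|_W$. If $Bu=f\in L_2(\Omega)$, both are $\lesssim\|f\|\,\|u\|_\e\lesssim\|f\|^2$.
\end{proof}

\section{Registration}\label{sec:reg}

We return to Assumption \ref{ass}. This section is purely geometric and proves the following.

\begin{prop}\label{prop:atlas}
There is $\delta_0>0$ such that for $0<\omega\le\delta\le\delta_0$ there is an atlas of $O\big((\delta^{-1}\log(1/\omega))^q\big)$ charts with the following properties. The maps $s\mapsto\mu(s)$ and $s\mapsto T_s\in W^{1,\infty}(\Omega;\C^2)$ extend holomorphically to $\D$, and $T_0=\id$. For $s\in I$, $T_s$ maps each $\Omega_k$ onto itself. For $s\in\D$, with $\psi_0:=\psi_{\mu(0)}$,
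\begin{gather}
|\mu(s)-\mu(0)|+\|T_s-\id\|_{W^{1,\infty}}\lesssim\delta,\label{Tsmall}\\
\psi_{\mu(s)}\circ T_s=Y_s\circ\psi_0+r_s,\qquad\|Y_s'-1\|_{L_\infty}\lesssim\delta,\qquad\|\nabla r_s\|_{L_\infty}\lesssim\omega,\label{conj}
\end{gather}
where $Y_s:\R\to\C$ is continuous and piecewise linear.
\end{prop}

This is a quantitative form of Lipschitz triviality in the spirit of \cite{Mo}, with the additional constraint \eqref{conj}. Coverings of logarithmic size near a degenerate locus are familiar in tame geometry, see \cite{BN}.

\subsection{Resolving the Parameter Domain}
By (c), the implicit function theorem and compactness, we may divide $\cP$ into finitely many boxes and assume the following. There are finitely many disjoint closed discs $D_i$, possibly none, such that $\psi$ is analytic near $K\times\cP$, where $K:=\bar\Omega\cup\bigcup_iD_i$. The interior of $D_i$ contains a critical point $z_i(\mu)$ of $\psi_\mu$ that depends analytically on $\mu$, and
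\begin{equation}\label{morse}
|\nabla\psi_\mu(x)|\sim\min\{1,\ \min\nolimits_i|x-z_i(\mu)|\},\qquad x\in K.
\end{equation}

For each arc let $h_e(t,\mu):=\psi_\mu(\gamma_e(t))$. Let $\mathcal H_e$ be the finite set of functions of $(t,\mu)$ consisting of $\partial_th_e$ and the components of all the vectors $\gamma_e(t)-z_i(\mu)$. All these functions are holomorphic in $t$ in a fixed ellipse with foci $0$ and $1$.

Call an analytic function of $w\in\R^q$ \emph{monomial} if it vanishes identically or equals $w^\alpha$ times a zero-free analytic function. We use two results of Hironaka, in the form given in \cite[Theorem 0.1 and \S4]{BM}.
\begin{itemize}
\item[(U)] A compact subanalytic set is the image, under an analytic map, of a compact real analytic manifold of the same dimension.
\item[(NC)] Given finitely many analytic functions on a compact real analytic manifold, there is an analytic surjection onto it from another such manifold of the same dimension, such that near each point the pulled back functions are monomial in suitable coordinates centered at that point.
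\end{itemize}

\begin{lemma}\label{lem:prep}
There are finitely many maps $\varphi:I\to\cP$, analytic near $I$, whose images cover $\cP$ and which have the following properties.
\begin{itemize}
\item[(a)] For every arc $e$ and every $H\in\mathcal H_e$,
\begin{equation}\label{factor}
H(t,\varphi(w))=m_H(w)\,V_H(t,w)\prod_j\big(t-\xi_{H,j}(w)-i\eta_{H,j}(w)\big).
\end{equation}
The product is finite, $m_H,\xi_{H,j},\eta_{H,j}$ are real-valued and analytic near $I$, and $V_H$ is analytic and zero-free near $[0,1]\times I$.
\item[(b)] Call the functions $0$, $1$ and $\xi_{H,j}$, $H\in\mathcal H_e$, the \emph{nodes} of $e$. Call the functions $h_e(\xi(w),\varphi(w))$, with $\xi$ a node of $e$, and $\psi_{\varphi(w)}(z_i(\varphi(w)))$ the \emph{levels}. Then all $m_H$, all $\eta_{H,j}$, all differences of two nodes of the same arc, and all differences of two levels are monomial near $I$.
\end{itemize}
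\end{lemma}

\begin{proof}
Apply (U) to $\cP$, and then (NC) to the functions $N_H:=\int_0^1H(t,\cdot)^2dt$. Fix a point of the resulting manifold and coordinates $w$ centered there. If $N_H\equiv0$, take $m_H=0$, $V_H=1$ and an empty product.

Otherwise $N_H\sim w^{2\alpha}$ near $w=0$, the exponents being even because $N_H\ge0$. For $\chi\in L_2(0,1)$ the analytic function $\int_0^1H\chi\,dt$ is then $O(|w^\alpha|)$, hence divisible by $w^\alpha$. Thus $H=w^\alpha\tilde H$ with $\tilde H$ holomorphic, and $\tilde H(\cdot,0)\not\equiv0$. Choose a smaller ellipse with foci $0,1$ whose boundary contains no zero of $\tilde H(\cdot,0)$. For small $w$, Weierstrass preparation in this ellipse gives $\tilde H=V_HQ_H$. Here $V_H$ is zero-free, and $Q_H$ is a monic polynomial in $t$ with real analytic coefficients and all roots in the ellipse. Finitely many closed coordinate cubes on which this holds for all $H$ cover the manifold.

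Over such a cube, consider the set of all $(w,(\xi_{H,j},\eta_{H,j})_{H,j})$ with $Q_H(t,w)=\prod_j(t-\xi_{H,j}-i\eta_{H,j})$ for all $H$. It is compact and semianalytic. It projects onto the cube with finite fibers, so it has dimension $q$. Applying (U) to it makes the $\xi_{H,j},\eta_{H,j}$ analytic. The $\xi_{H,j}$ lie in the ellipse, so the levels are analytic too. Finally apply (NC) to the functions listed in (b), cover the resulting manifolds by finitely many small coordinate cubes, and rescale these to $I$.
\end{proof}

\subsection{The Charts}
Cover $[-1,1]$ by the central interval $[-\omega,\omega]$ and by $O(\delta^{-1}\log(1/\omega))$ intervals
\[
\{a(1+\delta t):|t|\le1\},\qquad a=\pm(1+\delta)^{-j},\quad j\ge1.
\]
Each map $\varphi$ and each product of $q$ of these intervals gives one chart. This is the number of charts claimed in Proposition \ref{prop:atlas}.

Fix one of them, and let $w^0$ be the center of the product. For $s\in\D$ define
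\[
w_i^*(s):=w_i^0(1+\delta s_i),\qquad
w_i(s):=\begin{cases}w_i^*(s),&w_i^0\ne0,\\ \omega s_i,&w_i^0=0,\end{cases}
\]
and put $\mu(s):=\varphi(w(s))$, $\mu^*(s):=\varphi(w^*(s))$. The sets $\mu(I)$ cover $\cP$, and
\begin{equation}\label{freeze}
\mu^*(0)=\mu(0),\qquad|\mu^*(s)-\mu(0)|\lesssim\delta,\qquad|\mu(s)-\mu^*(s)|\lesssim\omega .
\end{equation}
We shall match the streamlines of $\psi_s^*:=\psi_{\mu^*(s)}$ exactly. From now on $z_i(s):=z_i(\mu^*(s))$, and for a function $g$ of $w$ we abbreviate $g(w^*(s))$ to $g(s)$. Every monomial function satisfies
\begin{equation}\label{rel}
|g(s)-g(0)|\lesssim\delta|g(0)|,\qquad s\in\D,
\end{equation}
also when $g(0)=0$.

Define $Y_s$ by $Y_s(y(0)):=y(s)$ for every level $y$, by linear interpolation in between, and with slope one outside. By \eqref{rel} for differences of levels, $Y_s$ is well defined and $\|Y_s-\id\|_{W^{1,\infty}(\R)}\lesssim\delta$. In the same way the nodes of an arc define a piecewise linear map $\pi_s$ with
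\begin{equation}\label{pi}
\pi_s(\xi(0))=\xi(s)\ \text{ for all nodes }\xi,\qquad\|\pi_s-\id\|_{W^{1,\infty}(\R)}\lesssim\delta .
\end{equation}
Both maps are holomorphic in $s$, real for real $s$, and equal to the identity for $s=0$.

Two elementary facts will be used.

\begin{rem}\label{rem:newton}
(a) Let $g$ be holomorphic on the disc $|\zeta-\zeta_0|\le r$. Suppose that $|g'/a-1|\le1/2$ there and $|g(\zeta_0)/a|\le r/4$, for some $a\ne0$. Then $\zeta\mapsto\zeta-g(\zeta)/a$ is a contraction of the disc. Hence $g$ has exactly one zero in it, within $2|g(\zeta_0)/a|$ of $\zeta_0$. The iteration shows that the zero depends holomorphically on holomorphic parameters and is real for real data.

(b) A family of functions that is pointwise holomorphic in $s$ and bounded in the Lipschitz norm is holomorphic in that norm. This follows from Cauchy's estimates for the difference quotients.
\end{rem}

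\subsection{Sliding along the Arcs}

\begin{lemma}\label{lem:arc}
For each arc $\gamma=\gamma_e$ there are Lipschitz maps $\tau_s:[0,1]\to\C$, holomorphic in $s\in\D$ and real for real $s$, that fix $0$ and $1$ and satisfy $\tau_0=\id$, $\|\tau_s'-1\|_{L_\infty}\lesssim\delta$, and
\begin{gather}
\psi^*_s(\gamma(\tau_s(t)))=Y_s(\psi_0(\gamma(t))),\label{arc1}\\
\big|\big(\gamma(\tau_s(t))-\gamma(t)\big)-\big(z_i(s)-z_i(0)\big)\big|\lesssim\delta\,|\gamma(t)-z_i(0)|.\label{arc2}
\end{gather}
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $\rho(t)$ be the distance from $t$ to the nearest of the points $\xi(0)$, $\xi$ a node. Write $H_s:=H(\cdot,\mu^*(s))$. For $H\in\mathcal H_e$ and all sufficiently small $\theta\ge0$ we claim that
\begin{equation}\label{ratio}
|H_s(\zeta)-H_0(t)|\lesssim(\delta+\theta)|H_0(t)|\qquad\text{if }|\zeta-\pi_s(t)|\le\theta\rho(t).
\end{equation}
It suffices to check this for each factor in \eqref{factor}. For $m_H$ it is \eqref{rel}. For $V_H$ it holds because $V_H$ is zero-free and $|\zeta-t|\lesssim\delta+\theta$. For a linear factor, \eqref{pi} and \eqref{rel} give
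\[
\big|(\zeta-\xi(s)-i\eta(s))-(t-\xi(0)-i\eta(0))\big|\lesssim(\delta+\theta)|t-\xi(0)|+\delta|\eta(0)| .
\]
This is $\lesssim(\delta+\theta)|t-\xi(0)-i\eta(0)|$, since $t,\xi(0),\eta(0)$ are real. Thus \eqref{ratio} holds. The factorization also gives
\begin{equation}\label{doubling}
|H_0(t')|\lesssim|H_0(t)|\qquad\text{if }t'\in[0,1],\ |t'-t|\le\rho(t),
\end{equation}
because each linear factor at most doubles in modulus.

Let $h_s:=h_e(\cdot,\mu^*(s))$, so that \eqref{arc1} reads $h_s\circ\tau_s=Y_s\circ h_0$. If $h_0'\equiv0$, then $h_s$ is constant by \eqref{factor} and \eqref{rel}. Its value is a level, and we take $\tau_s:=\pi_s$.

Otherwise $h_0'(t)\ne0$ whenever $\rho(t)>0$. The defect $\Delta_s:=Y_s\circ h_0-h_s\circ\pi_s$ vanishes at the nodes in $[0,1]$, by the definition of $Y_s$. By \eqref{ratio} for $H=\partial_th_e$, it satisfies $|\Delta_s'|\lesssim\delta|h_0'|$ almost everywhere. Integrating from the nearest node and using \eqref{doubling}, we get
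\[
|\Delta_s(t)|\lesssim\delta\rho(t)|h_0'(t)| .
\]
Fix a small $\theta>0$ independent of $\delta$. By \eqref{ratio}, Remark \ref{rem:newton}(a) applies to $h_s(\zeta)-Y_s(h_0(t))$ with $\zeta_0=\pi_s(t)$, $r=\theta\rho(t)$ and $a=h_0'(t)$, provided that $\delta_0$ is small. Let $\tau_s(t)$ be the zero, and let $\tau_s:=\pi_s$ at the nodes. Then \eqref{arc1} holds, and
\begin{equation}\label{taupi}
|\tau_s(t)-\pi_s(t)|\lesssim\delta\rho(t).
\end{equation}
In particular $\tau_s$ is continuous at the nodes. Elsewhere it is locally the composition of an inverse of $h_s$ with $Y_s\circ h_0$. So it is locally Lipschitz there, and \eqref{ratio} gives $\tau_s'=Y_s'(h_0)h_0'/h_s'(\tau_s)=1+O(\delta)$ almost everywhere.

In both cases, \eqref{arc2} follows from \eqref{taupi} and \eqref{ratio}, applied to the components of $\gamma-z_i$.
\end{proof}

\subsection{Extension to the Domain}

\begin{proof}[Proof of Proposition \ref{prop:atlas}]
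On the closed set consisting of $\Gamma$ and the points $z_i(0)$, define a displacement by
\[
\gamma_e(t)\mapsto\gamma_e(\tau_{e,s}(t))-\gamma_e(t),\qquad z_i(0)\mapsto z_i(s)-z_i(0).
\]
It is well defined, and its Lipschitz norm is $O(\delta)$. On a single arc this follows from Lemma \ref{lem:arc}. For points on two arcs it follows from \eqref{nocusp}, since the displacement vanishes at the endpoints. For a point of $\Gamma$ and a critical point it is \eqref{arc2}, and distinct critical points are uniformly separated.

Whitney's extension operator is real, linear and bounded on Lipschitz functions, with a bound independent of the closed set \cite[Chapter VI, Theorem 3]{St}. We apply it and add the identity. This gives maps $\tilde T_s:\R^2\to\C^2$, holomorphic in $s$, with $\|\tilde T_s-\id\|_{W^{1,\infty}}\lesssim\delta$. They match the streamlines on $\Gamma$ and at the critical points. It remains to correct them elsewhere.

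For $x\in K$ let now $\rho(x):=|\nabla\psi_0(x)|$. For small $\theta\ge0$ we have
\begin{equation}\label{grad}
|\nabla\psi_s^*(\zeta)-\nabla\psi_0(x)|\lesssim(\delta+\theta)\rho(x)\qquad\text{if }|\zeta-\tilde T_s(x)|\le\theta\rho(x).
\end{equation}
Outside the discs $D_i$ this is clear, because $\rho\sim1$ there. For $x\in D_i$ write $\nabla\psi_s^*(z_i(s)+y)=M_s(y)y$, where $M_s(y):=\int_0^1D^2\psi^*_s(z_i(s)+ty)\,dt$. Since $\tilde T_s(z_i(0))=z_i(s)$, the vectors $y=\zeta-z_i(s)$ and $y_0=x-z_i(0)$ differ by $O((\delta+\theta)\rho)$. Moreover $M_s(y)-M_0(y_0)=O(\delta+\theta)$, and $|y_0|\sim\rho$ by \eqref{morse}. This proves \eqref{grad}.

The defect $\Delta_s:=Y_s\circ\psi_0-\psi^*_s\circ\tilde T_s$ is $O(\delta)$ on $K$. It vanishes on $\Gamma$ by \eqref{arc1}, and at the $z_i(0)$ because the critical values are levels. By \eqref{grad}, $|\nabla\Delta_s|\lesssim\delta\rho$ almost everywhere. Integrating from $z_i(0)$ in each disc, we obtain $|\Delta_s|\lesssim\delta\rho^2$ on $K$.

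Where $\rho(x)>0$, consider the scalar equation
\begin{equation}\label{corr}
\psi^*_s\big(\tilde T_s(x)+t\nabla\psi_0(x)\big)=Y_s(\psi_0(x)),\qquad t\in\C.
\end{equation}
By \eqref{grad}, the $t$-derivative of the left side is $\rho^2(1+O(\delta+|t|))$. Remark \ref{rem:newton}(a), with $\zeta_0=0$, $a=\rho^2$ and a small fixed radius, yields a solution $t_s(x)=O(\delta)$. It vanishes on $\Gamma$. Set
\[
T_s:=\tilde T_s+t_s\nabla\psi_0,
\]
and $T_s:=\tilde T_s$ at the critical points, where $T_s$ is then continuous.

By the implicit function theorem, $t_s$ is locally Lipschitz where $\rho>0$. Differentiating \eqref{corr} and using \eqref{grad} gives
\[
\big(\nabla\psi^*_s(T_s)\cdot\nabla\psi_0\big)\nabla t_s=Y_s'(\psi_0)\nabla\psi_0-\big(D\tilde T_s+t_sD^2\psi_0\big)^{\top}\nabla\psi_s^*(T_s)=O(\delta\rho).
\]
Thus $|\nabla t_s|\lesssim\delta/\rho$, and \eqref{Tsmall} follows. By Remark \ref{rem:newton}, $T_s$ is holomorphic in $s$ and real for real $s$, and $T_0=\id$. Equation \eqref{corr} gives \eqref{conj} with $r_s:=(\psi_{\mu(s)}-\psi_s^*)\circ T_s$. The gradient of $r_s$ is $O(\omega)$ by \eqref{freeze}.

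Finally let $s\in I$. Since $\Omega$ is Lipschitz, $T_s-\id$ extends to $\R^2$ with $W^{1,\infty}$-norm $O(\delta)$. For small $\delta_0$ its Lipschitz constant is at most $1/2$, so $T_s$ becomes a homeomorphism of $\R^2$. It maps each arc onto itself and therefore permutes the components of $\R^2\setminus\Gamma$. It moves points by $O(\delta)$, while each $\Omega_k$ contains a fixed disc. Hence it maps each $\Omega_k$, and thus $\bar\Omega$, onto itself.
\end{proof}

\section{A Registered Greedy Scheme}\label{sec:greedy}

\subsection{The Registered Problem}
We apply Proposition \ref{prop:atlas} with
\[
\delta:=\kappa/L,\qquad\omega:=\delta\sqrt\e,
\]
where the constant $\kappa\le\delta_0$ will be fixed below. Consider one chart. Let $J_s:=\det DT_s$ and
\begin{gather*}
A_s:=J_s\,DT_s^{-1}(A_{\mu(s)}\circ T_s)DT_s^{-\top},\qquad\lambda_s:=\lambda_{\mu(s)}\circ T_s,\\
c_s:=J_s\,(c_{\mu(s)}\circ T_s),\qquad f_s:=J_s\,(f_{\mu(s)}\circ T_s).
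\end{gather*}
On $\Omega_k$ we use the analytic extension of $f|_{\Omega_k}$. By \eqref{Tsmall}, these functions are holomorphic in $s\in\D$ and differ from their values at $s=0$ by $O(\delta)$. This holds in $L_\infty$, and for $\lambda_s$ also in $W^{1,\infty}$.

Note that $\nabla^\perp\psi\cdot\nabla u$ is the Jacobian determinant of $(u,\psi)$. A change of variables and \eqref{conj} therefore show that $B_sU(s)=f_s$ for $s\in I$, where
\begin{equation}\label{Bs}
\langle B_su,v\rangle:=\int_\Omega\e A_s\nabla u\cdot\nabla v+\lambda_s\Big(\big(Y_s'(\psi_0)\nabla^\perp\psi_0+\nabla^\perp r_s\big)\cdot\nabla u\Big)v+c_suv .
\end{equation}

Let $\chi$ be a fixed smooth cutoff, equal to one near $\bar\Omega$ and supported where $\psi$ is analytic. We use Section \ref{sec:stab} with $\beta:=\nabla^\perp(\chi\psi_0)$, complexify the spaces, and define
\[
\|g\|_*:=\sqrt L\,\|g\|_{W'},\qquad\|v\|_X:=\|B_0v\|_* .
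\]
This is the renormation principle of \cite{DaPW}, which makes $B_0$ an isometry. By Theorem \ref{thm:stab} and coercivity,
\begin{equation}\label{norms}
\|v\|_W\lesssim\sqrt L\,\|v\|_X,\qquad\|v\|_\e^2\lesssim\|B_0v\|_{W'}\|v\|_W\lesssim\|v\|_X^2 .
\end{equation}
The increment $E(s):=U(s)-U(0)$ solves
\[
B_sE(s)=G_s:=(f_s-f_0)-(B_s-B_0)U(0).
\]

\begin{prop}\label{prop:holo}
One can choose $\kappa$, independently of $\e$ and of the chart, such that
\begin{equation}\label{half}
\|(B_s-B_0)v\|_*\le\tfrac12\|v\|_X,\qquad\|G_s\|_*\le\tfrac12,\qquad s\in\D .
\end{equation}
Then $E$ extends holomorphically to $\D$, with $\|E(s)\|_X\le1$.
\end{prop}

\begin{proof}
We first show that $\|(B_s-B_0)u\|_{W'}\lesssim\delta\|u\|_W$. The diffusion and reaction terms in \eqref{Bs} change by $O(\delta\|u\|_\e\|v\|_\e)$. The term with $r_s$ has the same bound, because $\omega=\delta\sqrt\e$. What remains is
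\[
\int_\Omega\Big((\lambda_s-\lambda_0)\,Y_s'(\psi_0)+\lambda_0\,\big(Y_s'(\psi_0)-1\big)\Big)(Zu)\,v .
\]
Since $Y_s'(\chi\psi_0)$ is invariant under the flow of $\beta$, this is $O(\delta\|u\|_W\|v\|_W)$ by \eqref{mult}.

Now \eqref{norms} gives $\|(B_s-B_0)v\|_*\lesssim L\delta\|v\|_X=\kappa\|v\|_X$. Theorem \ref{thm:stab} gives $\|U(0)\|_W\lesssim\sqrt L$, so that $\|G_s\|_*\lesssim\sqrt L(\delta+\delta\sqrt L)\lesssim\kappa$. The hidden constants do not depend on $\kappa$, so \eqref{half} holds for small $\kappa$. Since $B_s$ and $G_s$ are holomorphic, the last claim follows from the Neumann series for $B_s^{-1}$.
\end{proof}

\subsection{Tight Surrogates}
Suppose that a function with values in a Banach space is holomorphic on $\D$ and bounded by $M$. By Cauchy's estimate on complex lines, its homogeneous Taylor part of degree $j$ is bounded on $I$ by $M2^{-j}$. Truncation after degree $m$ therefore causes an error of at most $M2^{-m}$ on $I$.

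Fix $m\ge1$ and let $B_s^m$, $G_s^m$ be these truncations of $B_s$, $G_s$. They are affine expansions with $Q:=\binom{m+q}q$ terms, and they satisfy \eqref{half} on $I$. For a subspace $X_n$ of dimension $n$ define the surrogate
\[
R_n(s):=\min_{v\in X_n}\|G_s^m-B_s^mv\|_*,\qquad s\in I,
\]
and let $v_n(s)$ be the minimizer. The inner products of the terms of the expansion are computed offline. Then $v_n(s)$ and $R_n(s)$ are obtained from the normal equations in $O(Q^2(n+1)^2+n^3)$ operations.

\begin{lemma}\label{lem:tight}
For $s\in I$,
\[
\tfrac12\|E(s)-v_n(s)\|_X-2^{-m}\le R_n(s)\le\tfrac32\dist(E(s),X_n)_X+2^{-m}.
\]
\end{lemma}

\begin{proof}
By \eqref{half}, the residual $\|G_s-B_sv\|_*$ lies between $\frac12\|E(s)-v\|_X$ and $\frac32\|E(s)-v\|_X$. If $\|v\|_X\le1$, truncation changes it by at most $2^{-m}$. The $X$-orthogonal projection of $E(s)$ onto $X_n$ has norm at most one, which gives the upper bound. Since $B^m_sv_n(s)$ is an orthogonal projection of $G_s^m$, we also have $\|v_n(s)\|_X\le2\|G_s^m\|_*\le1$. This gives the lower bound.
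\end{proof}

\subsection{The Main Result}
On each chart we run the following scheme.

\medskip\noindent\textbf{Algorithm RG.} Compute $U(0)$, and set $n:=0$, $X_0:=\{0\}$. While $\max_{s\in I}R_n(s)>3\cdot2^{-m}$, choose a maximizer $s_{n+1}$, set
\[
X_{n+1}:=X_n+\operatorname{span}\{U(s_{n+1})-U(0)\},
\]
and increase $n$ by one.
\medskip

The reduced solution is $u_n(s):=(U(0)+v_n(s))\circ T_s^{-1}$. It has the form \eqref{ansatz} with $s_0=0$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. There are constants $C,c>0$ such that for every $\e\in(0,1]$ there is an atlas of at most $CL^{2q}$ charts, each of which has the following properties.
\begin{itemize}
\item[(a)] For all $n\ge1$,
\[
d_n(\hat\cM_\e)_{\|\cdot\|_\e}\le C\exp(-cn^{1/q}).
\]
\item[(b)] For every $m\ge1$, Algorithm RG stops with $n\le2\binom{2m+6+q}{q}$, and
\[
\|u_\e(\mu(s))-u_n(s)\|_\e\le C\big(R_n(s)+2^{-m}\big)\le4C\,2^{-m},\qquad s\in I.
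\]
The coefficients of $u_n(s)$ and the value $R_n(s)$ are computed online in at most $Cm^{4q}$ operations.
\end{itemize}
\end{theorem}

\begin{proof}
With $\kappa$ fixed, $\delta^{-1}\log(1/\omega)\lesssim L^2$. This gives the number of charts.

By Proposition \ref{prop:holo}, the Taylor polynomial of $E$ of degree $j$ has error at most $2^{-j}$ on $I$. Its coefficients are real. Hence
\begin{equation}\label{widthE}
d_k(E(I))_X\le2^{-j}\qquad\text{for }k\ge\tbinom{j+q}q .
\end{equation}
Adding $U(0)$ to the approximating space and using \eqref{norms} proves (a).

Suppose that the algorithm has not stopped at step $n$, so that $M:=\max_IR_n>3\cdot2^{-m}$. Lemma \ref{lem:tight} gives
\[
\dist(E(s_{n+1}),X_n)_X\ge\tfrac49M,\qquad\max_{s\in I}\dist(E(s),X_n)_X\le\tfrac83M .
\]
Thus the selection satisfies the hypothesis of Theorem \ref{thm:greedy} for the set $E(I)$, with $\gamma=1/6$. Let $k:=\binom{2m+6+q}q$. If step $2k$ is reached, Theorem \ref{thm:greedy} and \eqref{widthE} give
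\[
\sigma_{2k}\le6\sqrt2\cdot2^{-m-3}<\tfrac43\,2^{-m}.
\]
Then $R_{2k}\le3\cdot2^{-m}$ by Lemma \ref{lem:tight}, and the algorithm stops.

The error bound follows from Lemma \ref{lem:tight}, \eqref{norms} and $\|v\circ T_s^{-1}\|_\e\sim\|v\|_\e$. The operation count follows from $n,Q\lesssim m^q$.
\end{proof}

\begin{rem}
The difficulty has not been moved into the maps $T_s$. They are built from $\Gamma$, $\psi$, $\delta$ and $\omega$ alone, without any solution of \eqref{pde}, and their Taylor series in $s$ converge geometrically on $I$.

The viscosity may itself be a parameter. Indeed, $A_\mu$ may contain a factor in $[1/2,1]$ as an additional parameter, and $O(L)$ such families cover all viscosities in $[\e,1]$.
\end{rem}

\section{Application to the Model Problems}\label{sec:appl}

\subsection{Pure Transport}
For errors in $L_2$, the number of charts can be bounded independently of $\e$ as well. Let $x_t$ solve $\dot x_t=-b_\mu(x_t)$ with $x_0=x\in\Omega$, and let $\ell\in(0,\infty]$ be its exit time from $\Omega$. The transport problem, that is, \eqref{pde} with $\e=0$ and zero inflow data, has the solution
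\begin{equation}\label{char}
u_0(\mu)(x):=\int_0^{\ell}f_\mu(x_t)\exp\Big(-\int_0^tc_\mu(x_r)\,dr\Big)dt .
\end{equation}
We need a vanishing viscosity rate that is uniform in $\mu$. Any positive exponent will do.

\begin{lemma}\label{lem:visc}
There is $\vartheta>0$ such that $\|u_\e(\mu)-u_0(\mu)\|\lesssim\e^\vartheta$ for all $\mu\in\cP$ and $\e\in(0,1]$.
\end{lemma}

\begin{proof}
We drop $\mu$ from the notation. Extend $A$ and $b$ smoothly to $\R^2$ with bounded derivatives, keeping $A$ uniformly positive. Let $\mathsf X_t$ be the diffusion with generator $\e\vdiv(A\nabla\cdot)-b\cdot\nabla$ started at $x$, and let $\ell_\e$ be its exit time from $\Omega$. By the Feynman--Kac formula, $u_\e(x)$ is the expectation of the integral \eqref{char} with $\mathsf X_t,\ell_\e$ in place of $x_t,\ell$. Since $c\ge c_0$, all these integrals are uniformly bounded. It therefore suffices to bound the $L_1$-norm of $u_\e-u_0$ by a positive power of $\nu:=\e^{1/8}$, for small $\nu$.

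\emph{The paths are close.} By the inequalities of Gronwall and Doob, there is $C_1>0$ such that
\[
\mathbb E\sup_{t\le\Theta}|\mathsf X_t-x_t|^2\lesssim\e e^{C_1\Theta},\qquad\Theta>0,
\]
and such that the flow changes areas by a factor of at most $e^{C_1\Theta}$ up to time $\Theta$. Choose $\Theta$ with $e^{C_1\Theta}=1/\nu$. Outside an event of probability $O(\nu)$ we have
\begin{equation}\label{close}
|\mathsf X_t-x_t|<\nu^3,\qquad t\le\Theta,
\end{equation}
which we assume from now on. Times $t>\Theta$ contribute $O(e^{-c_0\Theta})=O(\nu^{c_0/C_1})$ to the integrals.

\emph{Few streamlines are exceptional.} Let $\mathcal B\subset\R$ be the $\nu$-neighborhood of the set of values $h_e(t)$ for which $\min\{t,1-t\}\le\nu$ or $|h_e'(t)|\le\nu$. Divide $[0,1]$ into $O(\nu^{-1/2})$ intervals of length at most $\nu^{1/2}$. If one of them contains a point with $|h_e'|\le\nu$, its image under $h_e$ has length $O(\nu)$. Hence $|\mathcal B|\lesssim\nu^{1/2}$.

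By \eqref{morse}, the part of $\Omega$ where $|\nabla\psi|<r$ has area $O(r^2)$. The rest is covered by $O(r^{-2})$ squares of side $\sim r$, on each of which one partial derivative of $\psi$ has modulus $\gtrsim r$. Each square meets $\psi^{-1}(\mathcal B)$ in a set of area $O(|\mathcal B|)$. With $r=\nu^{1/8}$ we see that $\Omega\cap\psi^{-1}(\mathcal B)$ has area $O(\nu^{1/4})$. We discard these starting points, and those within $\nu^3$ of $\partial\Omega$.

\emph{The exit times are close.} Let $t_1$ be the first time with $\dist(x_t,\partial\Omega)=\nu^3$. By \eqref{close}, neither path exits before $\min\{t_1,\Theta\}$. Suppose that $t_1<\Theta$, and let $\gamma_e(t^*)$ be a boundary point nearest to $x_{t_1}$. Since $\psi$ is constant along $x_t$, we have $|h_e(t^*)-\psi(x)|\lesssim\nu^3$. As $\psi(x)\notin\mathcal B$, it follows that $\min\{t^*,1-t^*\}>\nu$ and $|h_e'(t^*)|>\nu$.

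By \eqref{nocusp}, the boundary is a single smooth arc in a disc of radius $\sim\nu$ about $\gamma_e(t^*)$. In such a disc the derivative of the signed distance to $\partial\Omega$ along $b$ has modulus $\gtrsim\nu$. At time $t_1$ the path $x_t$ is approaching the boundary. After a further time $O(\nu^2)$ it is therefore outside $\bar\Omega$, at distance $\nu^3$ from it. By \eqref{close},
\[
|\min\{\ell_\e,\Theta\}-\min\{\ell,\Theta\}|\lesssim\nu^2 .
\]

\emph{The integrands are close.} For $t<\min\{\ell,\ell_\e,\Theta\}$ the two integrands differ by $O(\nu^3(1+t)e^{-c_0t})$, unless $x_t$ is within $\nu^3$ of $\Gamma$. The time spent there, integrated over $x\in\Omega$, is $O(\Theta e^{C_1\Theta}\nu^3)=O(\nu)$.

Adding all contributions proves the lemma.
\end{proof}

\begin{cor}\label{cor:L2}
For every $\e\in[0,1]$ and $\tol\in(0,1/2]$ there is a reduced model that approximates all $u_\e(\mu)$, $\mu\in\cP$, within $\tol$ in $L_2(\Omega)$. It has $O(|\log\tol|^{2q})$ charts, $O(|\log\tol|^q)$ snapshots per chart, and online cost $O(|\log\tol|^{4q})$. The constants do not depend on $\e$.
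\end{cor}

\begin{proof}
By Lemma \ref{lem:visc} there is $\e_*\sim\tol^{1/\vartheta}$ such that $\|u_\e(\mu)-u_{\e_*}(\mu)\|\le\tol/2$ for all $\e\le\e_*$. Apply Theorem \ref{thm:main} with viscosity $\max\{\e,\e_*\}$ and $m\sim|\log\tol|$.
\end{proof}

\subsection{A Rotating Convection Field}
The convection-diffusion experiments in \cite{DaPW}, and for $\e=0$ the first transport experiment, concern
\begin{equation}\label{model}
-\e\Delta u+(\cos\mu,\sin\mu)\cdot\nabla u+u=1\quad\text{in }(0,1)^2,\qquad\mu\in[0.2,\pi-0.2].
\end{equation}
Assumption \ref{ass} holds with $\psi_\mu=x_2\cos\mu-x_1\sin\mu$. It also holds for all angles, on any Lipschitz polygon, and for sources that jump across line segments.

In these cases the atlas is explicit. The only nodes are $0$ and $1$, and the levels are the values of $\psi_\mu$ at the vertices of $\Gamma$. Their differences have simple zeros, at the directions of the lines through two vertices. The charts are intervals graded geometrically towards these directions, down to the scale $\omega$. Each carries $O(|\log\tol|)$ snapshots, and by Corollary \ref{cor:L2} a total of $O(|\log\tol|^3)$ suffices in $L_2$ for any $\e\in[0,1]$.

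Linear spaces cannot come close. The proof is an orthogonality argument of the kind used in \cite{OR,GU}.

\begin{prop}\label{prop:lower}
For problem \eqref{model} there are $c,C>0$ such that
\[
d_n(\cM_\e)_{L_2}\ge cn^{-3/2}-C\e^\vartheta,\qquad n\ge1,\quad\e\in[0,1].
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:visc} and the monotonicity of the widths, it suffices to treat $\e=0$ and large $n$. In polar coordinates $(r,\phi)$, for $\mu\in[\pi/6,\pi/3]$,
\[
u_0(\mu)=1-\exp\big(-r\min\{\cos\phi/\cos\mu,\ \sin\phi/\sin\mu\}\big).
\]
This function has uniformly bounded $\phi$-derivatives up to order three on both sides of $\phi=\mu$. There its first derivative jumps by $-re^{-r}(\tan\mu+\cot\mu)$.

Divide $[\pi/6,\pi/3]$ into $2n$ intervals of length $h$ with midpoints $\mu_j$. Let $g$ be a bounded function supported in $[-1/2,1/2]$ that is orthogonal to quadratic polynomials but not to $|t|$. The functions
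\[
g_j:=h^{-1/2}g((\phi-\mu_j)/h)\,\mathbf 1_{[1/2,1]}(r)
\]
are orthogonal in $L_2(\Omega)$, with norms $\sim1$. By Taylor expansion, the matrix $(\int u_0(\mu_i)g_j)_{i,j}$ has diagonal entries of modulus $\sim h^{3/2}$, while its other entries are $O(h^{7/2})$. Hence all its $2n$ singular values are $\gtrsim h^{3/2}$.

Suppose that all $u_0(\mu_i)$ lie within $\sigma$ of an $n$-dimensional space. Then the matrix lies within $O(\sqrt n\,\sigma)$, in the Frobenius norm, of a matrix of rank at most $n$. This forces $\sigma\gtrsim h^{3/2}\sim n^{-3/2}$.
\end{proof}

\section{Concluding Remarks}
For the planar problems of Assumption \ref{ass}, registration along streamlines restores the exponential rate of the elliptic theory together with certified greedy approximation. The P\'eclet number enters only through the number of charts, and only logarithmically.

The result has limitations. We have treated homogeneous Dirichlet data and piecewise analytic sources. Degenerate stagnation points, and hence no-slip walls, are excluded. In general the atlas comes from resolution of singularities, so its constants are not explicit, and we do not claim that the exponent $2q$ is optimal. The discretization of the offline problems has not been analyzed. Finally, Theorem \ref{thm:stab} holds in every dimension, but Section \ref{sec:reg} uses that a single function labels the streamlines. Whether Theorem \ref{thm:main} has an analog in three dimensions remains open.

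\end{document}
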